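\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\var}{var}

\begin{document}

\begin{center}
{\bf SINGULARITY OF CONJUGACIES BETWEEN $P$-HOMEOMORPHISMS\\
WITH DIFFERENT TOTAL JUMPS: A SHORT PROOF}\footnote{MSC: 37E10, 37C15, 37C40

Keywords and phrases: circle homeomorphism, break point, total jump,
singular conjugacy, Denjoy--Koksma inequality}\\
\vspace{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $f_1$ and $f_2$ be piecewise smooth circle homeomorphisms with finitely
many break points and a common irrational rotation number. Dzhalilov, Mayer
and Safarov, and independently Adouani, proved that the conjugacy between them
is a singular function whenever the products of their jump ratios differ. We
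give a short proof of this theorem, based on the Denjoy--Koksma inequality and
compactness. It covers every irrational rotation number and every position of
the break points, and requires only that the derivatives $Df_i$ be piecewise
absolutely continuous.
\end{abstract}

\section{Introduction}

Let $f$ be an orientation preserving homeomorphism of
$S^1=\mathbb{R}/\mathbb{Z}$ whose rotation number $\rho$ is irrational. It has
exactly one invariant probability measure $\mu_f$. If $f$ is a diffeomorphism
and $\log Df$ has bounded variation, then $f$ is conjugate to the rotation
$f_\rho$ by Denjoy's theorem \cite{De}. For smooth $f$ and typical $\rho$ the
conjugacy is smooth as well \cite{He}. The picture changes when $Df$ is allowed
to jump.

We call $f$ a \textbf{$P$-homeomorphism} if it is differentiable outside a
finite, possibly empty, set $B(f)$ of \textbf{break points}, its one-sided
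derivatives $Df_-$ and $Df_+$ exist everywhere and lie between two positive
constants, and $\log Df$ has bounded variation. The \textbf{jump ratio} at a
break point $b$ and the \textbf{total jump} of $f$ are
$$
\sigma_f(b)=\frac{Df_-(b)}{Df_+(b)},\qquad
\sigma_f=\prod_{b\in B(f)}\sigma_f(b).
$$
A circle homeomorphism is a \textbf{singular function} if its derivative
vanishes almost everywhere with respect to Lebesgue measure $\ell$.

For piecewise smooth $f$, the measure $\mu_f$ was shown to be singular by
Dzhalilov and Khanin \cite{DK} when there is one break, and in
\cite{DMS12,AM14} whenever $\sigma_f\ne1$. The conjugacy between two maps with
different total jumps was shown to be singular in \cite{DAT} for one break and
in \cite{ADM} for two. Dzhalilov, Mayer and Safarov settled the general case.

\begin{theorem}[\cite{DMS}]\label{old}
Suppose that two $P$-homeomorphisms $f_1,f_2$ share an irrational rotation
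number and are of class $C^{2+\alpha}$, $\alpha>0$, between their break points.
If $\sigma_{f_1}\neq\sigma_{f_2}$, then the conjugacy between them is a
singular function.
\end{theorem}

Adouani \cite{Ad} obtained the same conclusion independently, for piecewise
absolutely continuous derivatives. (We have not consulted the text of
\cite{Ad}, and quote its result from \cite{AM15}.) The proof in \cite{DMS}
sorts the preimages of the break points into clusters. It then covers a
suitable cluster by a triple of intervals, in one of three ways according to
its position in the dynamical partition, and estimates the distortion of
cross-ratios. The related work \cite{AM15}, on rotation numbers of bounded
type, uses dynamical partitions, ratio distortion and a preliminary change of
coordinates.

Our purpose is to give a proof that needs none of these constructions. We prove
the theorem in the following form.

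\begin{theorem}\label{main}
Let $f_1,f_2$ be $P$-homeomorphisms with a common irrational rotation number
$\rho$, and let $h$ be a homeomorphism with $h\circ f_1=f_2\circ h$. Assume
that
\begin{enumerate}
\item[(1)] $Df_i$ is absolutely continuous on each of its intervals of
continuity, $i=1,2$;
\item[(2)] $\sigma_{f_1}\ne\sigma_{f_2}$.
\end{enumerate}
Then there is no point at which $h$ has a finite positive right derivative. In
particular, $h$ is a singular function.
\end{theorem}

This contains Theorem \ref{old}, since a $C^1$ function of bounded variation on
an interval is absolutely continuous.

The idea is to look at the iterate $f^{q_n}$, where $q_n$ is a continued
fraction denominator of $\rho$, on an interval of $\mu_f$-measure $L/q_n$. Here
$L$ is large and fixed. Every break point has $L+O(1)$ preimages of order less
than $q_n$ in this interval, whatever its position on the circle. After
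rescaling we obtain a piecewise $C^1$ limit, and the logarithm of its total
jump is $L\log\sigma_f+O(1)$, with an error bound independent of $L$. At a
point where $h$ has a finite positive derivative, $f_1$ and $f_2$ give the same
limit, which is impossible for large $L$. Breaks that collide in the limit need
no attention, because their jump ratios multiply. Breaks lost at the ends of
the interval are absorbed in the error term.

Several ingredients are borrowed. Arguing by contradiction near a point of
positive derivative is the strategy of \cite{DK,DMS}. Rescaled iterates are the
basic objects of renormalization theory, where much finer information on their
limits is available for smoother maps \cite{KV,CS,GK}; we do not use it. Lemma
\ref{dist} is the classical bounded distortion argument. Splitting a Birkhoff
sum of length $q_n$ into a continuous part and a jump part is familiar from the
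study of cocycles over rotations with nonzero sum of jumps, as in \cite{Pa}.
What we add is the use of a long interval, on which counting replaces the
analysis of individual breaks.

\section{Preliminaries and Notations}

In Sections 2 and 3, $f$ is a $P$-homeomorphism with irrational rotation number
$\rho\in(0,1)$, satisfying condition (1) of Theorem \ref{main}. We write
$\mu=\mu_f$ and take the lift $F$ with $F^k(x)/k\to\rho$. Intervals of length
less than $1$ are identified with arcs of $S^1$. The convergents $p_n/q_n$ of
$\rho$ are numbered as usual, so that
\begin{equation}\label{cf}
0<q_n\rho-p_n<1/q_n\qquad\text{for even } n.
\end{equation}

From now on $D$ denotes the right derivative. Thus the chain rule holds at
every point, and $\log Df$ is right continuous. By condition (1), its Stieltjes
measure has the form
\begin{equation}\label{nu}
\nu:=d\log Df=\psi\,d\ell-\sum_{b\in B(f)}\log\sigma_f(b)\,\delta_b,
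\qquad \psi\in L^1(S^1).
\end{equation}
Put $v:=\var_{S^1}\log Df=|\nu|(S^1)$. Then $\sum_b|\log\sigma_f(b)|\le v$.

We use two classical facts from dynamics, both found in \cite[Chapter VI]{He}.
The first is Denjoy's theorem for $P$-homeomorphisms: $f$ is topologically
conjugate to $f_\rho$. Equivalently, there is a lift $\Phi$ of an orientation
preserving circle homeomorphism such that $\Phi\circ F=\Phi+\rho$. We then have
$\mu([x,y])=\Phi(y)-\Phi(x)$, so $\mu$ has no atoms and charges every arc. The
second fact is the following.

\begin{lemma}[Denjoy--Koksma inequality]\label{DKI}
If $u:S^1\to\mathbb{R}$ has bounded variation, then for all $x\in S^1$ and
$n\ge1$
$$
\Big|\sum_{j=0}^{q_n-1}u(f^j(x))-q_n\int u\,d\mu\Big|\le\var_{S^1}u.
$$
\end{lemma}

For an arc $I$ and a point $y\in S^1$ define the \textbf{covering number}
$$
N_n(I,y):=\#\{\,0\le j<q_n:\ y\in f^j(I)\,\}.
$$

\begin{corollary}\label{cor}
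For all $n\ge1$, all arcs $I$ and all $y\in S^1$,
\begin{equation}\label{count}
|N_n(I,y)-q_n\mu(I)|\le2,
\end{equation}
\begin{equation}\label{den}
e^{-v}\le Df^{q_n}(y)\le e^v.
\end{equation}
\end{corollary}

\textbf{Proof of Corollary \ref{cor}.} For (\ref{count}), apply Lemma \ref{DKI}
to the indicator of $I$ at $x=f^{1-q_n}(y)$. For Denjoy's inequality
(\ref{den}), apply it to $\log Df$. This gives
$|\log Df^{q_n}-q_n\lambda|\le v$, where $\lambda=\int\log Df\,d\mu$. Since
$\int Df^{q_n}d\ell=1$, we get $|q_n\lambda|\le v$ for every $n$, and so
$\lambda=0$. \qed

\section{On limits of rescaled $q_n$-th iterates}

Fix a point $x_0\in\mathbb{R}$ and an integer $L\ge1$. For even $n$ with
$q_n>L$ define $d_n\in(0,1)$ and the interval $J_n$ by
$$
J_n=[x_0,x_0+d_n],\qquad \mu(J_n)=L/q_n.
$$
Then $d_n\to0$, and (\ref{count}) gives
\begin{equation}\label{mult}
N_n(I,y)\le L+2\qquad\text{for all intervals } I\subset J_n
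\text{ and all } y\in S^1.
\end{equation}
The \textbf{rescaled iterate} is the increasing function
$$
g_n(t):=\frac{F^{q_n}(x_0+d_nt)-p_n-x_0}{d_n},\qquad 0\le t\le1.
$$
We have $\Phi(F^{q_n}(x_0)-p_n)-\Phi(x_0)=q_n\rho-p_n$, so $0<g_n(0)<1$ by
(\ref{cf}). Together with (\ref{den}) this yields
\begin{equation}\label{range}
|\log Dg_n|\le v,\qquad g_n([0,1])\subset[0,1+e^v].
\end{equation}

\begin{lemma}\label{dist}
Let $C=(L+2)e^{(L+2)v}$. For every interval $I\subset J_n$,
$$
\ell\big(\{y:\ N_n(I,y)>0\}\big)\le C\,\ell(I)/d_n.
$$
\end{lemma}

\textbf{Proof of Lemma \ref{dist}.} For $x,x'\in J_n$ and $0\le j<q_n$, the
chain rule and (\ref{mult}) give
$$
|\log Df^j(x)-\log Df^j(x')|\le\sum_{k=0}^{q_n-1}|\nu|(f^k(J_n))
=\int N_n(J_n,y)\,d|\nu|(y)\le(L+2)v.
$$
Hence $\ell(f^j(I))\le e^{(L+2)v}\,\ell(f^j(J_n))\,\ell(I)/d_n$. Now sum over
$0\le j<q_n$, using $\sum_j\ell(f^j(J_n))\le L+2$, which also follows from
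(\ref{mult}). \qed

\medskip
For a piecewise $C^1$ function $g$ on $[0,1]$ with positive one-sided
derivatives, let $\sigma_g$ be the product of the ratios $Dg_-(t)/Dg_+(t)$ over
its finitely many break points $t\in(0,1)$. The next theorem recovers
$\sigma_f$ from any limit of the $g_n$, up to an error that does not depend
on $L$.

\begin{theorem}\label{limit}
Every subsequence of $(g_n)$ has a further subsequence that converges uniformly
on $[0,1]$ to a piecewise $C^1$ function $g$ with positive one-sided
derivatives, and
\begin{equation}\label{key}
|\log\sigma_g-L\log\sigma_f|\le6v.
\end{equation}
\end{theorem}

\textbf{Proof of Theorem \ref{limit}.} Write
$I_n(t,t')=(x_0+d_nt,\,x_0+d_nt']$ for $0\le t\le t'\le1$. By the chain rule,
$$
\log Dg_n(t)-\log Dg_n(0)=\sum_{j=0}^{q_n-1}\nu\big(f^j(I_n(0,t))\big)
=\int N_n(I_n(0,t),y)\,d\nu(y).
$$
In view of (\ref{nu}), this means that $\log Dg_n=c_n+s_n$, where
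\begin{align*}
c_n(t)&=\log Dg_n(0)+\int N_n(I_n(0,t),y)\,\psi(y)\,d\ell(y),\\
s_n(t)&=-\sum_{b\in B(f)}N_n(I_n(0,t),b)\log\sigma_f(b).
\end{align*}

\emph{Existence of the limit.} We have $|c_n(0)|\le v$. By (\ref{mult}) and
Lemma \ref{dist},
$$
|c_n(t')-c_n(t)|\le(L+2)\sup\Big\{\int_E|\psi|\,d\ell:\
\ell(E)\le C|t'-t|\Big\}.
$$
Since $\psi\in L^1$, the $c_n$ are equicontinuous. By the Arzel\`a--Ascoli
theorem they converge along a subsequence to a continuous function $c$.

For each $b\in B(f)$, the functions $t\mapsto N_n(I_n(0,t),b)$ are
nondecreasing and take values in $\{0,1,\dots,L+2\}$. By Helly's selection
theorem they converge pointwise along a further subsequence. The limit has the
same two properties, so it is a step function. Hence $s_n$ converges at every
point to a function $s$ with finitely many steps.

We may also assume that $g_n(0)$ converges. By (\ref{range}) and dominated
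convergence, $g_n$ then converges uniformly to
$$
g(t)=g(0)+\int_0^te^{c(\tau)+s(\tau)}\,d\tau .
$$
This function is piecewise $C^1$, with $Dg_\pm(t)=e^{c(t)+s(t\pm0)}$.

\emph{The total jump of the limit.} Choose $\varepsilon\in(0,1/C)$ so small
that $s$ is constant on $(0,\varepsilon]$ and on $[1-\varepsilon,1)$, and put
$I_n^*=I_n(\varepsilon,1-\varepsilon)$. As $c$ is continuous, the product
defining $\sigma_g$ telescopes, and along our subsequence
\begin{equation}\label{tel}
\log\sigma_g=s(\varepsilon)-s(1-\varepsilon)
=\lim_n\sum_{b\in B(f)}N_n(I_n^*,b)\log\sigma_f(b).
\end{equation}
Let $I$ be either of the two components of $J_n\setminus I_n^*$. Its length is
$\varepsilon d_n<d_n/C$, so Lemma \ref{dist} provides a point $y$ with
$N_n(I,y)=0$. Then $q_n\mu(I)\le2$ by (\ref{count}). It follows that
$L-4\le q_n\mu(I_n^*)\le L$, and one more application of (\ref{count}) gives
$$
|N_n(I_n^*,b)-L|\le6\qquad\text{for every } b\in B(f).
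$$
Inserting this in (\ref{tel}) and using $\sum_b|\log\sigma_f(b)|\le v$, we
obtain (\ref{key}). \qed

\section{Proof of Theorem \ref{main}}

We mark the objects attached to $f_i$ by the index $i$. Since
$\rho\not\equiv-\rho\pmod1$, the conjugacy $h$ preserves orientation. Let $H$
be a lift of $h$. Then $H\circ F_1\circ H^{-1}$ is a lift of $f_2$ with
translation number $\rho$, so it equals $F_2$. By uniqueness of the invariant
measure, $h$ carries $\mu_1$ to $\mu_2$. Using condition (2), fix an integer
$L$ with
\begin{equation}\label{L}
L\,|\log\sigma_{f_1}-\log\sigma_{f_2}|>6(v_1+v_2).
\end{equation}

Suppose that $H$ has a right derivative $\omega\in(0,\infty)$ at some point
$x_0$. Carry out the construction of Section 3, with this $L$, for $f_1$ at
$x_0$ and for $f_2$ at $H(x_0)$. Then $H(J_{1,n})=J_{2,n}$, because these
intervals have the same left endpoint and the same $\mu_2$-measure. Therefore
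the function
$$
h_n(t):=\frac{H(x_0+d_{1,n}t)-H(x_0)}{d_{2,n}}
=\frac{H(x_0+d_{1,n}t)-H(x_0)}{H(x_0+d_{1,n})-H(x_0)},\qquad t\ge0,
$$
maps $[0,1]$ onto itself, and the identity $H\circ F_1^{q_n}=F_2^{q_n}\circ H$
becomes
\begin{equation}\label{conj}
h_n\circ g_{1,n}=g_{2,n}\circ h_n\qquad\text{on } [0,1].
\end{equation}
Since $d_{1,n}\to0$ and $H(x_0+x)-H(x_0)=\omega x+o(x)$ as $x\downarrow0$, we
have $h_n(t)\to t$ uniformly on $[0,1+e^{v_1}]$. By (\ref{range}), this
interval contains $g_{1,n}([0,1])$.

By Theorem \ref{limit}, there is a common subsequence along which
$g_{1,n}\to g_1$ and $g_{2,n}\to g_2$ uniformly, with both limits satisfying
(\ref{key}). Passing to the limit in (\ref{conj}) gives $g_1=g_2$. Hence
$\sigma_{g_1}=\sigma_{g_2}$, and
$$
L\,|\log\sigma_{f_1}-\log\sigma_{f_2}|\le6v_1+6v_2,
$$
which contradicts (\ref{L}).

Thus $H$ has a finite positive right derivative at no point. Being increasing,
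$H$ has a finite nonnegative derivative almost everywhere, and this derivative
must be zero. So $h$ is a singular function. \qed

\begin{thebibliography}{99}

\bibitem{Ad} A. Adouani, Conjugation between circle maps with several break
points, \emph{Ergodic Theory Dynam. Systems} 36 (2016), 2351--2383.

\bibitem{AM14} A. Adouani, H. Marzougui, Singular measures for class $P$-circle
homeomorphisms with several break points, \emph{Ergodic Theory Dynam. Systems}
34 (2014), 423--456.

\bibitem{AM15} A. Adouani, H. Marzougui, Nonrigidity for circle homeomorphisms
with several break points, arXiv:1512.03327.

\bibitem{ADM} H. Akhadkulov, A. Dzhalilov, D. Mayer, On conjugations of circle
homeomorphisms with two break points, arXiv:1110.6125.

\bibitem{CS} K. Cunha, D. Smania, Renormalization for piecewise smooth
homeomorphisms on the circle, arXiv:1108.1968.

\bibitem{De} A. Denjoy, Sur les courbes d\'efinies par les \'equations
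diff\'erentielles \`a la surface du tore, \emph{J. Math. Pures Appl.} 11
(1932), 333--375.

\bibitem{DAT} A. Dzhalilov, H. Akin, S. Temir, Conjugations between circle maps
with a single break point, \emph{J. Math. Anal. Appl.} 366 (2010), 1--10.

\bibitem{DK} A. Dzhalilov, K. Khanin, On an invariant measure for
homeomorphisms of a circle with a point of break, \emph{Funct. Anal. Appl.} 32
(1998), 153--161.

\bibitem{DMS12} A. Dzhalilov, D. Mayer, U. Safarov, Piecewise-smooth circle
homeomorphisms with several break points, \emph{Izv. Math.} 76 (2012), 94--112.

\bibitem{DMS} A. Dzhalilov, D. Mayer, U. Safarov, Conjugacies between
$P$-homeomorphisms with several breaks, arXiv:1408.5732.

\bibitem{GK} S. Ghazouani, K. Khanin, The symplectic structure for
renormalisation of circle diffeomorphisms with breaks, arXiv:1907.07021.

\bibitem{He} M. Herman, Sur la conjugaison diff\'erentiable des
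diff\'eomorphismes du cercle \`a des rotations, \emph{Publ. Math. IH\'ES} 49
(1979), 5--233.

\bibitem{KV} K. Khanin, E. Vul, Circle homeomorphisms with weak
discontinuities, \emph{Adv. Soviet Math.} 3 (1991), 57--98.

\bibitem{Pa} D. Pask, Skew products over the irrational rotation,
\emph{Israel J. Math.} 69 (1990), 65--74.

\end{thebibliography}

\end{document}
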